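\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\cv}{\mathrm{cv}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Sard's theorem for distance functions]{The smoothness needed in Sard's theorem for distance functions in Euclidean and Riemannian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{distance function, distance sphere, critical value, Morse--Sard theorem, minimum function}
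\subjclass[2020]{58K05, 53C20, 49J52, 28A78}

\begin{abstract}
For $n\ge4$, let $k(n)$ be the least $k$ such that the distance function from every compact $C^k$ submanifold of $\R^n$ has a Lebesgue null set of critical values. The known estimates of $k(n)$ were linear from below and quadratic from above. We prove that the growth is quadratic and determine it asymptotically within a factor of two: $k(n)$ lies between $\lfloor (n-1)^2/16\rfloor$ and $\lceil (n-1)^2/8\rceil+5$. We also show that $k(4)=3$. In the examples giving the quadratic lower bound, the distance spheres fail to be topological manifolds for a whole interval of radii. The upper bounds hold in all complete Riemannian manifolds, and we obtain analogous two-sided bounds for minima of smooth families of functions.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a nonempty closed subset of $\R^n$, or of a complete $n$-dimensional Riemannian manifold. Its \emph{distance function} and its \emph{distance spheres} are
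$$d_F:=\dist(\cdot,F),\qquad S_r(F):=\{x:\ d_F(x)=r\},\quad r>0.$$
We write $\cv(d_F)$ for the set of critical values of $d_F$ (see Subsection~\ref{ssdist}). As in \cite{RZ}, $T_F$ and $L_F$ consist of the radii at which $S_r(F)$ is nonempty and fails to be a topological, respectively Lipschitz, manifold of dimension $n-1$. Since $T_F\subset L_F\subset\cv(d_F)$, almost all nonempty distance spheres are manifolds as soon as $d_F$ satisfies Sard's theorem, that is, as soon as $\cv(d_F)$ is null.

By the work of Ferry \cite{Fe} and Fu \cite{Fu}, this is the case for every closed $F\subset\R^n$ if $n\le3$. In the plane, Rataj and Zaj\'\i\v cek \cite{RZ} found exactly how small $\cv(d_F)$ has to be. For $n\ge4$, Ferry's examples show that some assumption on $F$ is necessary. Itoh and Tanaka \cite{IT} (for $n\le4$) and Rifford \cite{Ri} (for all $n$) proved that it suffices for $F$ to be a $C^\infty$ submanifold. For generic submanifolds see \cite{ACD}.

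This leaves the question which Morse \cite{Mo} and Whitney \cite{Wh} answered for smooth functions: how many derivatives are needed? Denote by $k(n)$ the least integer $k\ge 1$ such that $\cv(d_F)$ is null for every compact $C^k$ submanifold $F\subset\R^n$. The best upper bound known to us comes from a theorem of Barbet, Dambrine, Daniilidis and Rifford \cite{BDDR}. It says that if $Y$ is a compact $l$-dimensional manifold and $\vf\in C^k(\R^n\times Y)$, then the Clarke critical values of
\begin{equation}\label{mintype}
u(x)=\min_{y\in Y}\vf(x,y)
\end{equation}
form a null set provided that $k\ge n+l(n+1)$. Hence $k(n)\le n^2+n-1$. In the other direction we know only of the bound $k(n)\ge n-1$ for $n\ge4$, which follows easily from Whitney's example.

The classical theorem suggests linear growth. Our main result shows that the growth is quadratic.

\begin{theorem}\label{main}
For every $n\ge4$,
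$$\max\left\{n-1,\ \Big\lfloor\frac{(n-1)^2}{16}\Big\rfloor\right\}\ \le\ k(n)\ \le\ \Big\lceil\frac{(n-1)^2}{8}\Big\rceil+5.$$
Moreover, $k(4)=3$.
\end{theorem}

The quadratic lower bound comes from the following examples. They show that quadratically many derivatives are needed even for the weakest conclusion, the nullity of $T_F$.

\begin{theorem}\label{example}
Let $s\ge3$, $l\ge1$ and $k\ge1$ be integers and let $n=2s+l+1$.
\begin{enumerate}
\item[(i)] If $2k<sl$, there is a disjoint union $F\subset\R^n$ of $s$ embedded $l$-spheres of class $C^k$ such that $T_F$ contains an interval.
\item[(ii)] If $2k\ge sl$ and $\ep>0$, there is such a union $F$ with $\dim_H\cv(d_F)>\frac{sl}{2k}-\ep$.
\end{enumerate}
\end{theorem}

The positive results do not depend on the ambient metric.

\begin{theorem}\label{riem}
Let $M$ be a smooth connected complete Riemannian manifold of dimension $n$, and let $F\subset M$ be a compact $C^k$ submanifold, $k\ge3$. Then
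$$\dim_P\cv(d_F)\le\frac{(n+2)^2}{8(k-2)}.$$
The set $\cv(d_F)$ is null if $k\ge (n-1)^2/8+5$, and also if $n=4$.
\end{theorem}

Thus, for large $n$ and $k\ge k(n)$, the largest possible dimension of $\cv(d_F)$ is of order $n^2/k$, whereas for $C^k$ functions it is $n/k$. For submanifolds of a given dimension $m\le n/2$, the required smoothness is of order $mn$ (Corollary~\ref{mdim}). The same methods roughly halve the bound of \cite{BDDR} for large $l$ and show that the product $nl$ in it cannot be avoided.

\begin{theorem}\label{minthm}
Let $n\ge3$ and $l\ge1$. The Clarke critical values of the function \eqref{mintype} form a null set if
$$k\ge1+\max\Big\{n+\frac l2,\ 3+\frac{(n-2)l}{2}\Big\}.$$
If $n\ge6$ and $1\le k<\frac l2\lfloor \frac n2\rfloor$, they can contain an interval.
\end{theorem}

We do not determine the sharp constant in Theorem~\ref{main}; see Remark~\ref{gap}.

As in \cite{Ri} and \cite{BDDR}, we describe a critical point by finitely many nearest points and Lagrange multipliers. There are two new ingredients in the upper bounds. The first is a Sard theorem in which the variables over which one minimizes count only by half (Proposition~\ref{half}). Its proof starts from Morse's decomposition \cite{Mo}; a fibred form of that decomposition was used by Moreira \cite{Mr}. The second is that a nearest point with $l$ focal directions lowers by $l$ the number of nearest points that have to be considered (Proposition~\ref{envel}).

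The examples combine Ferry's parabolic spacing of critical points (see also \cite[Section~3]{RZ}), the addition of Cantor sets of critical values \cite{Gr}, and configurations on mutually orthogonal circles such as those in \cite{EP}. What is new is that each circle is parametrized by a flat function on an $l$-sphere, and that all these spheres share the same $l+1$ ambient coordinates. In this way $sl$ independent parameters fit into dimension $2s+l+1$.

Section~2 contains the results on partial minima and on lower envelopes. Theorems~\ref{main}, \ref{example} and \ref{minthm} are proved in Section~3, and Theorem~\ref{riem} in Section~4.

\section{Preliminaries}

\subsection{Basic definitions}
Manifolds are second countable and have no boundary; they need not be connected. Intervals are nondegenerate, and \emph{null} means of Lebesgue measure zero. We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ with a constant $C$. A \emph{portion} of a set is its nonempty intersection with an open set.

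The Hausdorff and packing dimensions are denoted by $\dim_H$ and $\dim_P$. Recall that $\dim_H\le\dim_P$, that $\dim_P$ is countably stable, and that it does not exceed the upper Minkowski dimension \cite{Fa}. In particular, $A\subset\R$ is null if $\dim_PA<1$.

We use three classical results.

\begin{fact}\label{classical}
\begin{enumerate}
\item[(i)] \textup{(Morse \cite{Mo})} A real $C^k$ function on a $d$-dimensional $C^k$ manifold has a null set of critical values if $k\ge d$.
\item[(ii)] \textup{(Whitney \cite{Wh})} For $d\ge2$ there is a compactly supported $C^{d-1}$ function on $\R^d$ whose critical values contain an interval.
\item[(iii)] \textup{(Ferry \cite{Fe}; see \cite[Appendix~A]{FFR})} If $A\subset\R^2$ and $f:A\to\R$ satisfies $|f(a)-f(b)|\le C|a-b|^2$ on $A$, then $f(A)$ is null.
\end{enumerate}
\end{fact}

\subsection{Critical points which are partial minima}
The critical values of a $C^r$ function of $d+L$ variables may have dimension $\min\{1,(d+L)/r\}$. We show that minimality in the last $L$ variables almost halves their contribution.

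\begin{proposition}\label{half}
Let $r\ge2$, let $U\subset\R^d$ and $\Theta\subset\R^L$ be open, and let $\Psi\in C^r(U\times\Theta)$. Let $K$ be a set of critical points $(\xi,\theta)$ of $\Psi$ such that
\begin{equation}\label{partmin}
\Psi(\xi,\theta)\le\Psi(\xi,\theta')\quad\text{for all }\theta'\in\Theta.
\end{equation}
Then
$$\dim_P\Psi(K)\le\frac dr+\frac L{2r-2}.$$
\end{proposition}

\begin{proof}
We will show that every nonempty $K$ as in the statement has a bounded portion on which
\begin{equation}\label{holder}
|\Psi(a)-\Psi(b)|\lesssim|\xi_a-\xi_b|^r+|\theta_a-\theta_b|^{2r-2}.
\end{equation}
Such a portion is covered by $O(\ep^{-d/r-L/(2r-2)})$ sets on which $\Psi$ oscillates by at most $\ep$, so its image obeys the asserted bound. This suffices. Indeed, remove from $K$ all portions whose images obey the bound. Countably many of them cover the removed part, so its image obeys the bound too. If the remainder were nonempty, \eqref{holder} applied to it would give a further portion to remove.

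\emph{Step 1: elimination of coordinates.} Write $z=(\xi,\theta)=(z_\alpha)_{\alpha\in A_r}$, where $A_r=\{1,\dots,d+L\}$ consists of $\xi$-indices and $\theta$-indices. Put $z_A=(z_\alpha)_{\alpha\in A}$. We define $A_r\supset A_{r-1}\supset\dots\supset A_2$ as follows.

Given $A_{j+1}$, start with $A=A_{j+1}$. Call $\alpha\in A$ \emph{removable} if, on some portion of $K$, the coordinate $z_\alpha$ is a $C^j$ function of $z_{A\setminus\{\alpha\}}$. While there are removable indices, delete one of them from $A$ and replace $K$ by the corresponding portion, \emph{choosing a $\theta$-index whenever possible}. Let $A_j$ be the final set.

By substitution we get, for $2\le j\le r-1$ and $\alpha\in A_{j+1}\setminus A_j$, functions $G_\alpha\in C^j$ with
$$z_\alpha=G_\alpha(z_{A_j})\quad\text{on }K.$$
After passing to a portion and using cut-off functions, we may assume that all $G_\alpha$ and $\Psi$ are defined everywhere and have compact support. Then \eqref{partmin} remains valid for $\theta'$ within a fixed distance of $\theta$. For $2\le j\le r-1$ we have:
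\begin{enumerate}
\item[(a)] If a $C^j$ function of $z_{A_j}$ vanishes on $K$, so does its gradient.
\item[(b)] If $\alpha\in A_{j+1}\setminus A_j$ is a $\xi$-index and $\beta\in A_j$ is a $\theta$-index, then $\partial_\beta G_\alpha=0$ on $K$.
\end{enumerate}
Both follow from the implicit function theorem. A failure of (a) would give a removable index in $A_j$. A failure of (b) would show that $\beta$ was removable at the moment when $\alpha$ was deleted.

\emph{Step 2: an estimate away from $K$.} Fix $b\in K$; no constant below depends on $b$. For $q\in\R^{d+L}$ put
$$e_1(q)=q_{A_2}-b_{A_2},\qquad e_j(q)=\big(q_\alpha-G_\alpha(q_{A_j})\big)_{\alpha\in A_{j+1}\setminus A_j}\quad(2\le j\le r-1).$$
The map $q\mapsto(e_1(q),\dots,e_{r-1}(q))$ is a triangular bijection. For $1\le j\le r$ define $q^j$ by $e_i(q^j)=e_i(q)$ for $i<j$ and $e_i(q^j)=0$ for $i\ge j$. Then $q^1=b$ and $q^r=q$. For $j\ge2$ we have $(q^j)_{A_j}=q_{A_j}$ and $q^j=\Gamma_j(q_{A_j})$. Here $\Gamma_j$ is a $C^j$ map, independent of $b$, with bounded derivatives of orders $1,\dots,j$, and $\Gamma_j(z_{A_j})=z$ on $K$.

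Let either $1\le s\le r-1$ and $f$ be a $C^s$ function on $\R^{d+L}$ which vanishes on $K$ and has bounded derivatives of orders $1,\dots,s$, or let $s=r$ and $f=\Psi-\Psi(b)$. We claim that
\begin{equation}\label{tube}
|f(q^j)|\le C_f\sum_{i<j}\delta_i^{\max\{s-i+1,\,1\}}
\end{equation}
whenever $1\ge\delta_1\ge\dots\ge\delta_{j-1}$ and $|e_i(q)|\le\delta_i$ for $i<j$.

We use induction on $s$. Since $f(q^1)=0$, it is enough to estimate $f(q^{i+1})-f(q^i)$ for $i<j$. Join $q^i$ to $q^{i+1}$ by the $\Gamma_{i+1}$-image of a segment. Along this path $e_i$ changes linearly from $0$ to $e_i(q)$, and the other $e_{i'}$ are constant. So the path has length $O(\delta_i)$, and its points $p$ satisfy $p=p^{i+1}$ and $|e_{i'}(p)|\le\delta_{i'}$ for $i'\le i$.

If $i\ge s$, the increment of $f$ is $O(\delta_i)$ because $f$ is Lipschitz. This covers in particular the case $s=1$. If $i<s$, then $f(p)=(f\circ\Gamma_s)(p_{A_s})$ along the path. The partial derivatives of $f\circ\Gamma_s$, regarded as functions on $\R^{d+L}$, are of class $C^{s-1}$. They vanish on $K$, by (a) if $s<r$ and by assumption if $s=r$. By the induction hypothesis the increment is
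$$\lesssim\delta_i\sum_{i'\le i}\delta_{i'}^{s-i'}\le\sum_{i'\le i}\delta_{i'}^{s-i'+1}.$$
This proves \eqref{tube}.

\emph{Step 3: a competitor in \eqref{partmin}.} Let $a,b\in K$ with $\sigma:=|a-b|$ sufficiently small. Define a path $q(t)$, $0\le t\le1$, as follows. Its $\xi$-coordinates are those of $a$. For a $\theta$-index $\beta\in A_2$ put $q_\beta(t)=(1-t)a_\beta+tb_\beta$. Then, for $j=2,\dots,r-1$ in turn, put $q_\beta(t)=G_\beta(q(t)_{A_j})$ for the $\theta$-indices $\beta\in A_{j+1}\setminus A_j$. We have $q(0)=a$ and $|q'(t)|\lesssim\sigma$. We show by induction on $j$ that
\begin{equation}\label{defect}
|e_j(q(t))|\lesssim\sigma^j,\qquad 1\le j\le r-1.
\end{equation}

This is clear for $j=1$. For $j\ge2$, the components of $e_j(q(t))$ with a $\theta$-index are zero. A component with a $\xi$-index $\alpha$ vanishes at $t=0$, and its derivative is $-\sum_\beta\partial_\beta G_\alpha(q(t)_{A_j})\,q_\beta'(t)$, the sum being over the $\theta$-indices in $A_j$. By (b), we may apply \eqref{tube} to $\partial_\beta G_\alpha$ with $s=j-1$ and $\delta_i=C\sigma^i$. This gives
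$$|\partial_\beta G_\alpha(q(t)_{A_j})|\lesssim\sum_{i=1}^{j-1}\sigma^{i(j-i)}\lesssim\sigma^{j-1},$$
and \eqref{defect} follows.

At $t=1$ we have the better bound $|e_1(q(1))|\le|\xi_a-\xi_b|$. Apply \eqref{tube} with $s=j=r$, $\delta_1=|\xi_a-\xi_b|+C\sigma^2$ and $\delta_i=C\sigma^i$ for $i\ge2$. As $\Psi(a)\le\Psi(q(1))$ by \eqref{partmin}, we obtain
$$\Psi(a)-\Psi(b)\le C'\Big(\delta_1^r+\sum_{i=2}^{r-1}\sigma^{i(r-i+1)}\Big)\le C''\big(|\xi_a-\xi_b|^r+\sigma^{2r-2}\big).$$
The points $a$ and $b$ can be interchanged, and $2r-2\ge r$. Hence \eqref{holder} holds on every portion of sufficiently small diameter.
\end{proof}

We will apply the proposition in a form with Lagrange multipliers.

\begin{corollary}\label{kkt}
Let $r\ge2$ and let $X$ be a $C^r$ manifold of dimension $D$. Let $f_0\in C^r(X)$ and $f_i\in C^r(X\times\Theta_i)$, where $\Theta_i\subset\R^{l_i}$ is open, $i=1,\dots,j$. Let $K$ be the set of all $(z,\theta_1,\dots,\theta_j)$ such that
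\begin{enumerate}
\item[(i)] $f_i(z,\theta_i)=0$ and $f_i(z,\cdot)\ge0$ for $i=1,\dots,j$;
\item[(ii)] the differentials $\partial_zf_i(z,\theta_i)$, $i=1,\dots,j$, are linearly independent;
\item[(iii)] $df_0(z)+\sum_{i=1}^j\mu_i\,\partial_zf_i(z,\theta_i)=0$ for some $\mu_1,\dots,\mu_j>0$.
\end{enumerate}
Then
$$\dim_P\{f_0(z):\ (z,\theta)\in K\}\le\frac{D-j}{r}+\frac{l_1+\dots+l_j}{2r-2}.$$
\end{corollary}

\begin{proof}
It suffices to work near a fixed point of $K$. Put $\tau_i=f_i(z,\theta_i)$. By (ii), we can choose $D-j$ of the local coordinates of $z$, denoted by $\xi$, so that $(\xi,\tau,\theta)$ are $C^r$ coordinates on a neighbourhood $W$ of that point. Write $f_0(z)=\Phi(\xi,\tau,\theta)$ and $\Psi(\xi,\theta)=\Phi(\xi,0,\theta)$.

On $K$ we have $\tau=0$ and $\partial_{\theta_i}f_i=0$ by (i), so (iii) reads $d\Phi=-\sum\mu_i\,d\tau_i$. Hence the points of $K\cap W$ give critical points of $\Psi$. We may also take $W$ to be a coordinate box on which all $\partial\Phi/\partial\tau_i$ are negative.

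Choose a product neighbourhood $X'\times\Theta'\subset W$ of our point. If $(z,\theta)\in K\cap(X'\times\Theta')$ and $\theta'\in\Theta'$, then $(z,\theta')$ has coordinates $(\xi,\tau,\theta')$ with all $\tau_i\ge0$. Therefore
$$\Psi(\xi,\theta)=f_0(z)=\Phi(\xi,\tau,\theta')\le\Psi(\xi,\theta'),$$
and Proposition~\ref{half} applies.
\end{proof}

\subsection{Critical values of lower envelopes}
In this subsection $u$ is a real function on an open set $\Omega\subset\R^n$, and $k\ge2$.

\begin{definition}\label{major}
A \emph{majorant} of $u$ is a $C^k$ function $\vf:U\times Y\to\R$ with $\vf(x,y)\ge u(x)$, where $U\subset\Omega$ is open and $Y$ is an open subset of a Euclidean space. A \emph{contact} of $\vf$ is a point $(x,y)$ with $\vf(x,y)=u(x)$. At a contact we define the \emph{slope} $p$, the \emph{corank} $l$ and the \emph{focal space} $E\subset\R^n$ by
$$p=\partial_x\vf,\qquad l=\dim\ker\partial_y^2\vf,\qquad E=(\partial_y\partial_x\vf)(\ker\partial_y^2\vf).$$
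The contact is \emph{regular} if $\dim E=l$ and $p\notin E$. It is \emph{reduced} if $\partial_y^2\vf=0$.

For a family $\mathcal F$ of majorants, $\Crit(\mathcal F)$ is the set of all $x$ such that $0$ is a convex combination of slopes of contacts $(x,y)$ of members of $\mathcal F$.
\end{definition}

Note that $\partial_y\vf=0$ at every contact.

\begin{lemma}\label{reduce}
For each majorant $\vf$ there is a countable family of majorants with the following property. To every contact $(x,y)$ of $\vf$ there corresponds a reduced contact $(x,\theta)$ of a member of the family, with the same slope, corank and focal space.
\end{lemma}

\begin{proof}
It suffices to find one majorant serving all contacts of corank $l$ near a given contact of corank $l$. Choose linear coordinates $y=(\theta,\eta)$, $\theta\in\R^l$, with $\partial^2_\eta\vf$ invertible there. Locally, the equation $\partial_\eta\vf=0$ has a unique solution $\eta=\eta(x,\theta)$, of class $C^{k-1}$. Put $y(x,\theta)=(\theta,\eta(x,\theta))$ and $\psi(x,\theta)=\vf(x,y(x,\theta))$. Then $\partial_x\psi=\partial_x\vf$ and $\partial_\theta\psi=\partial_\theta\vf$, the right-hand sides being evaluated at $(x,y(x,\theta))$. So $\psi$ is of class $C^k$, and it is a majorant.

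Every nearby contact has the form $(x,y(x,\theta))$. There, $\ker\partial_y^2\vf$ is contained in $\ker\partial_y\partial_\eta\vf$, which is the range of $\partial_\theta y$. If the corank is $l$, the two spaces coincide. Then $\partial^2_\theta\psi=(\partial_y\partial_\theta\vf)\,\partial_\theta y=0$, and the range of $\partial_\theta\partial_x\psi=(\partial_y\partial_x\vf)\,\partial_\theta y$ is $E$.
\end{proof}

Part (i) of the next lemma is essentially Ferry's argument in $\R^3$. Part (ii) adds the focal directions.

\begin{lemma}\label{plane}
Let $\vf_0,\dots,\vf_N$ be majorants. Consider the tuples $(x,(y_i),(\lambda_i))$ such that $(x,y_i)$ is a contact of $\vf_i$ with slope $p_i$, and $\lambda_i>0$, $\sum\lambda_i=1$, $\sum\lambda_ip_i=0$. Let $V$ be the span of the $p_i$ and $E$ the focal space of $(x,y_0)$. The values $u(x)$ form a null set when we take all tuples satisfying one of the following conditions:
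\begin{enumerate}
\item[(i)] $\dim V\ge n-2$;
\item[(ii)] $k\ge3$, the contact $(x,y_0)$ is reduced, and $\dim(V+E)\ge n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a tuple satisfying (i) or (ii), and let $W$ be its space $V$ or $V+E$, respectively. It suffices to consider tuples $a,b$ which satisfy the same condition and lie in a small neighbourhood of the fixed one. Put $h=x^a-x^b$. By Taylor's formula,
$$u(x^a)\le\vf_i(x^a,y_i^b)\le u(x^b)+\la p_i^b,h\ra+C|h|^2.$$
Averaging with the weights $\lambda_i^b$ and interchanging $a$ and $b$, we get
\begin{equation}\label{ferry}
|u(x^a)-u(x^b)|\le C|h|^2.
\end{equation}
Hence $\la p_i^b,h\ra\ge-2C|h|^2$. These numbers have weighted mean zero and the weights are bounded from below, so $|\la p_i^b,h\ra|\lesssim|h|^2$.

In case (ii), put $B=\partial_y\partial_x\vf_0(x^b,y_0^b)$. For small $w$,
$$u(x^a)\le\vf_0(x^a,y_0^b+w)=u(x^b)+\la p_0^b,h\ra+\la Bw,h\ra+O(|h|^2+|w|^3).$$
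Using this for all $w$ with $|w|=|h|^{2/3}$, we obtain $|B^Th|\lesssim|h|^{4/3}$.

Since $p_i^b$ and $B$ depend continuously on $b$, in both cases the component of $h$ in $W$ has length at most $|h|/2$ if the neighbourhood is small. Then $|h|\le2|\pi h|$, where $\pi$ is the orthogonal projection onto $W^\perp$. As $\dim W^\perp\le2$, the assertion follows from \eqref{ferry} and Fact~\ref{classical}(iii).
\end{proof}

\begin{proposition}\label{envel}
Let $k\ge3$ and let $\mathcal F$ be a countable family of majorants whose contacts are all regular and of corank at most $m$. Then $u(\Crit(\mathcal F))$ is a union of sets $A_{j,l}$, where $j\ge1$, $0\le l\le m$ and $j+l\le n$, such that
\begin{equation}\label{ajl}
\dim_PA_{j,l}\le\frac{n-j}{k-1}+\frac{jl}{2(k-2)}.
\end{equation}
Moreover, $A_{j,l}$ is null if $j+l\ge n-2$, and $A_{j,0}$ is null if $k\ge n-j$.
\end{proposition}

\begin{proof}
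Let $x\in\Crit(\mathcal F)$. By Lemma~\ref{reduce} there are majorants $\psi_0,\dots,\psi_N$ from a fixed countable family, and reduced regular contacts $(x,\theta_i)$ of $\psi_i$ with $\theta_i\in\R^{l_i}$, $l_i\le m$, whose slopes satisfy $\sum\lambda_ip_i=0$ with $\lambda_i>0$, $\sum\lambda_i=1$. Number them so that $l:=l_0$ is the largest of the $l_i$. Let $E$ be the focal space of $(x,\theta_0)$.

We have $-p_0=\sum\lambda_i(p_i-p_0)$. Apply Carath\'eodory's theorem for cones in the $(n-l)$-dimensional space $\R^n/E$. After renumbering the indices $1,\dots,N$, it gives
\begin{equation}\label{carat}
p_0+\sum_{i=1}^j\mu_i(p_i-p_0)\in E,\qquad\mu_i>0,
\end{equation}
where $p_1-p_0,\dots,p_j-p_0$ are linearly independent modulo $E$. Thus $j\le n-l$, and $j\ge1$ because $p_0\notin E$. We put $u(x)$ into $A_{j,l}$.

There are only countably many lists $\psi_0,\dots,\psi_N$, so we may fix one and restrict $x$ to the common domain. Since $\dim(V+E)\ge j+l$ in the notation of Lemma~\ref{plane}, that lemma gives the nullity for $j+l\ge n-2$.

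To prove \eqref{ajl}, consider the $n$-dimensional $C^{k-1}$ manifold
$$X=\{z=(x,\theta_0):\ \partial_\theta\psi_0(z)=0,\ \operatorname{rank}\partial_\theta\partial_x\psi_0(z)=l\}.$$
It contains our contact $(x,\theta_0)$. As this contact is reduced, the tangent space of $X$ there is $E^\perp\times\R^l$. Put
$$f_0(z)=\psi_0(z),\qquad f_i(z,\theta_i)=\psi_i(x,\theta_i)-\psi_0(z),\quad i=1,\dots,j.$$
At our contacts $f_0=u(x)$, so condition (i) of Corollary~\ref{kkt} holds. The differentials of $f_0$ and $f_i$ in $z$ are the restrictions of $(p_0,0)$ and $(p_i-p_0,0)$ to $E^\perp\times\R^l$. Hence (ii) and (iii) follow from \eqref{carat} and the independence modulo $E$. The corollary, with $r=k-1$ and $D=n$, yields \eqref{ajl}.

Finally, if $l=0$, all $\psi_i$ are functions of $x$ alone. Near $x$ the equations $\psi_0=\dots=\psi_j$ define a $C^k$ manifold of dimension $n-j$, and by \eqref{carat} $x$ is a critical point of the restriction of $\psi_0$ to it. The last assertion follows from Fact~\ref{classical}(i).
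\end{proof}

\begin{corollary}\label{numbers}
Under the assumptions of Proposition~\ref{envel}, the set $u(\Crit(\mathcal F))$ has packing dimension at most $\frac{(n+2)^2}{8(k-2)}$. It is null in each of the following cases:
\begin{enumerate}
\item[(i)] $k\ge(n-1)^2/8+5$;
\item[(ii)] $m\le n/2$ and $k\ge m(n-m)/2+n+1$;
\item[(iii)] $n=4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\Delta=n+j(l-2)/2$. By \eqref{ajl}, $\dim_PA_{j,l}\le\Delta/(k-2)$, with strict inequality if $j<n$. From $j+l\le n$ we get $\Delta\le n+(n-2)^2/8=(n+2)^2/8$.

For the nullity we need only consider $j+l\le n-3$. Then $\Delta\le n+(n-5)^2/8=(n-1)^2/8+3$. If $m\le n/2$, then also $\Delta\le n-1+l(n-l)/2\le n-1+m(n-m)/2$. So $\dim_PA_{j,l}<1$ in cases (i) and (ii). If $n=4$, only $A_{1,0}$ remains, and it is null because $k\ge3$.
\end{proof}

\subsection{Critical points of distance functions}\label{ssdist}
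A point is \emph{critical} for a locally Lipschitz function if the Clarke subdifferential at this point contains $0$. For the function \eqref{mintype}, the subdifferential at $x$ is the convex hull of the vectors $\partial_x\vf(x,y)$ over all minimizers $y$ \cite[Section~2.8]{Cl}. In particular, $x\in\R^n\setminus F$ is critical for $d_F$ if and only if it lies in the convex hull of its nearest points in $F$.

In a Riemannian manifold criticality is defined in charts. A point $x\notin F$ is then critical if and only if $0$ is a convex combination of the final velocities of the shortest geodesics $\gamma:[0,1]\to M$ from $F$ to $x$; see \cite[Section~4]{RZ} and the references there.

The inclusions $T_F\subset L_F\subset\cv(d_F)$ follow from Clarke's implicit function theorem \cite{Fu}. Passing from $d_F$ to $d_F^2$ changes neither the dimensions nor the nullity of the set of critical values.

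\section{Results in Euclidean spaces}

\begin{proposition}\label{upper}
Let $F\subset\R^n$ be a compact $m$-dimensional $C^k$ submanifold, $k\ge3$. Then the conclusions of Corollary~\ref{numbers} hold for the set $\cv(d_F)$.
\end{proposition}

\begin{proof}
Let $u=d_F^2$ on $\R^n\setminus F$. Cover $F$ by finitely many parametrizations $\gamma$ and let $\mathcal F$ consist of the majorants $\vf(x,y)=|x-\gamma(y)|^2$. Then $\Crit(\mathcal F)$ is the set of critical points of $d_F$ outside $F$. The map $\partial_y\partial_x\vf=-2D\gamma$ is injective and takes values in the tangent space of $F$. The slope $2(x-\gamma(y))$ of a contact is a nonzero normal vector. So all contacts are regular, of corank at most $m$.
\end{proof}

We turn to the examples. Fix $s\ge3$, $l\ge1$, $k\ge1$ and an integer $b\ge2$, and set
$$N=b^l,\qquad\eta=\tfrac14(2b)^{-\max\{k,l\}},\qquad\Lambda=\max\{N^s,\eta^{-2}\}.$$
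Let $0<\kappa\le\frac12$ be a small parameter. Until the end of the proof of Lemma~\ref{necks}, all constants depend only on $s,l,k,b$, and $\kappa$ is chosen sufficiently small in terms of them.

For an infinite word $\omega=(\omega_t)_{t\ge1}$ with letters in $\{0,\dots,N-1\}$ put
$$g(\omega)=\sum_t\omega_t\eta^t,\qquad h(\omega)=\sum_t\omega_t\Lambda^{-t},$$
$$y_i(\omega)=\big(1+\kappa N^{i-1}h(\omega)\big)^{1/2}\big(\cos g(\omega),\sin g(\omega)\big)\in\R^2,\qquad i=1,\dots,s.$$
These functions are defined on finite words by appending zeros. As $\eta\le1/(8N)$, we have $0\le g\le\frac17$, and $g$ is increasing in the lexicographic order. Also $1\le|y_i|^2\le1+\kappa$. If $\omega$ and $\omega'$ first differ at place $t$, then
$$|g(\omega)-g(\omega')|\ge\eta^t/2,\qquad|h(\omega)-h(\omega')|\le N\eta^{2t}.$$
For $y=y_i(\omega)$ and $y'=y_i(\omega')$ it follows that $|y|^2-|y'|^2=O(\kappa|y-y'|^2)$. Therefore
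\begin{equation}\label{convex}
\la y,y-y'\ra=\tfrac12\big(|y-y'|^2+|y|^2-|y'|^2\big)=\tfrac12(1+O(\kappa))\,|y-y'|^2\ge0.
\end{equation}

\begin{lemma}\label{extend}
Put $f_i=(y_i,|y_i|^2)$. There are even $C^k$ maps $(Y_i,P_i):S^l\to\R^2\times\R$, $i=1,\dots,s$, with the following properties.
\begin{enumerate}
\item[(i)] The map $(Y_i,P_i)$ attains every value of $f_i$, and each of its values is a convex combination of values of $f_i$.
\item[(ii)] For each word $w$ of length $t$, we have $(Y_i,P_i)=f_i(w)$ on a spherical cap of radius at least $c\eta^t$, where $c>0$ is a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_\emptyset=[0,1]^l$. Given $Q_w$, divide it into $N$ equal cubes and let $Q_{w0},\dots,Q_{w(N-1)}$ be the concentric cubes of half the side. Thus $Q_w$ has side $(2b)^{-|w|}$. By translating and scaling one smooth function, choose for $w\ne\emptyset$ functions $0\le\chi_w\le1$ equal to $1$ on $Q_w$ and compactly supported in the interior of the doubled cube. With $w^-$ denoting $w$ without its last letter, put
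$$(Y_i,P_i)=f_i(\emptyset)+\sum_{w\ne\emptyset}\big(f_i(w)-f_i(w^-)\big)\chi_w\quad\text{on }\R^l.$$
The terms with $|w|=t$ have disjoint supports and $C^k$ norms $O(\eta^t(2b)^{kt})=O(4^{-t})$. So the series converges in $C^k$.

At the point common to the cubes of all initial segments of $\omega$, the sum equals $f_i(\omega)$. At any other point of $Q_\emptyset$ it is a convex combination of $f_i(w^-)$ and $f_i(w)$ for some $w$. Outside $Q_\emptyset$ it equals $f_i(\emptyset)$. On the part of $Q_w$ outside the supports of the next generation it equals $f_i(w)$, and this part contains a ball of radius comparable to $(2b)^{-|w|}\ge\eta^{|w|}$. It remains to identify $\R^l$ with an open hemisphere by central projection and to extend the map evenly, with the value $f_i(\emptyset)$ on the equator.
\end{proof}

Let $n=2s+l+1$ and write $\R^n=(\R^2)^s\times\R^{l+1}$. Let $\iota_i:\R^2\to(\R^2)^s$ be the inclusion of the $i$-th factor. Define
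$$R_i=\big(2+\tfrac2sP_i-|Y_i|^2\big)^{1/2},\qquad F_i=\big\{\big(\iota_iY_i(\theta),\,R_i(\theta)\theta\big):\ \theta\in S^l\big\},\qquad F=\bigcup_{i=1}^sF_i.$$
Since $\frac12\le R_i^2\le3$, each $F_i$ is an embedded $C^k$ sphere. These spheres are disjoint, because the first coordinate of $Y_i$ is positive.

Consider a point
\begin{equation}\label{point}
x=\tfrac1s(a_1,\dots,a_s,0),\qquad a_i\in\R^2.
\end{equation}
Its squared distance from the point of $F_i$ with parameter $\theta$ is
\begin{equation}\label{affine}
2+|x|^2+\tfrac2s\big(P_i(\theta)-\la Y_i(\theta),a_i\ra\big).
\end{equation}
This is affine in $(Y_i,P_i)$, so Lemma~\ref{extend}(i) gives
\begin{equation}\label{formula}
d_F(x)^2=2+|x|^2+\tfrac2s\min_{i,\omega}\la y_i(\omega),y_i(\omega)-a_i\ra.
\end{equation}

\begin{lemma}\label{values}
Let $C$ be the set of all sums $\sum_{t\ge1}c_t\Lambda^{-t}$ with $c_t\in\{0,\dots,N^s-1\}$. If $r>0$ and $r^2\in2+s^{-1}+\kappa s^{-2}C$, then $r\in\cv(d_F)$.
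\end{lemma}

\begin{proof}
Take any words $\omega^1,\dots,\omega^s$ and let $a_i=y_i(\omega^i)$ in \eqref{point}. By \eqref{convex}, the minimum in \eqref{formula} is $0$. Choose $\theta_i$ with $(Y_i,P_i)(\theta_i)=f_i(\omega^i)$. By \eqref{affine}, the $2s$ points $(\iota_ia_i,\pm R_i(\theta_i)\theta_i)$ of $F$ are nearest to $x$. Their barycentre is $x$, so $x$ is critical. Finally,
$$d_F(x)^2=2+|x|^2=2+s^{-1}+\kappa s^{-2}\sum_{i=1}^sN^{i-1}h(\omega^i),$$
and the last sum runs through $C$.
\end{proof}

\begin{lemma}\label{necks}
Suppose that $\Lambda=N^s$. If $r>0$ and $0<r^2-2-s^{-1}<\kappa s^{-2}$, then the homology group $H_{n-2}(\{d_F<r\};\Q)$ has infinite dimension, and $r\in T_F$.
\end{lemma}

\begin{proof}
We will find arbitrarily small $(n-2)$-spheres in $\{d_F<r\}$, each linked with a line contained in $\{d_F>r\}$.

Let $t$ be large (depending also on $\kappa$ and $r$), and let $w^1,\dots,w^s$ be words of length $t-1$, to be chosen later. Let $y_i^-$ and $y_i^+$ be the values of $y_i$ at the words $w^i0(N-1)(N-1)\dots$ and $w^i100\dots$. The corresponding values of $g$ are the ends of a gap in the range of $g$. The length $\alpha\in[\eta^t/2,\eta^t]$ of this gap depends only on $t$. Put $\tau=2\sin(\alpha/2)$ and $a_i=(y_i^-+y_i^+)/2$, and define $x$ by \eqref{point}. Then
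$$|y_i^+-y_i^-|=(1+O(\kappa))\tau,\qquad|a_i|^2=1+\kappa N^{i-1}h(w^i)-\tau^2/4+O(\kappa\tau^2).$$
Hence the number $W:=2+|x|^2+\tau^2/(2s)$ satisfies
\begin{equation}\label{W}
W=2+s^{-1}+\kappa s^{-2}\sum_iN^{i-1}h(w^i)+\frac{\tau^2}{4s}+O(\kappa\tau^2).
\end{equation}

For $y=y_i(\omega)$ put $A=\la y,y-a_i\ra$. By \eqref{convex},
\begin{equation}\label{A}
A=\tfrac14(1+O(\kappa))\big(|y-y_i^-|^2+|y-y_i^+|^2\big).
\end{equation}
As $g(\omega)$ lies outside the gap, one of these two distances is at least $\tau$. Thus $\tau^2/4-O(\kappa\tau^2)\le A\le\frac14$. For $y=y_i^\pm$ we have $A=\tau^2/4+O(\kappa\tau^2)$.

\emph{The line.} Let $e=(a_1/|a_1|^2,\dots,a_s/|a_s|^2,0)$ and $\ell_t=x+\R e$. We claim that
\begin{equation}\label{line}
d_F^2\ge W-O(\kappa\tau^2)\quad\text{on }\ell_t.
\end{equation}
Since $\la e,x\ra=1$, formula \eqref{formula} shows that $d_F(x+\zeta e)^2$ is the minimum, over $i$ and $y=y_i(\omega)$, of
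$$2+|x|^2+\tfrac2sA+2\zeta\frac{\la a_i,a_i-y\ra}{|a_i|^2}+\zeta^2|e|^2.$$
Here $\la a_i,a_i-y\ra=|a_i-y|^2-A$, and $|a_i-y|^2\le(2+O(\kappa))A$ by \eqref{A}. So the coefficient of $\zeta$ is at most $3A$ in absolute value. As $|e|^2\ge2s/3$, the expression is at least $2+|x|^2+\frac2s(A-2A^2)$. The function $A-2A^2$ increases on $[0,\frac14]$, and $\tau^2\le\kappa$ for large $t$. This gives \eqref{line}.

\emph{The sphere.} Let $\mathcal P$ be the set of those points of the $F_i$ at which $(Y_i,P_i)=(y_i^\pm,|y_i^\pm|^2)$. By \eqref{affine}, $|x-q|^2=W+O(\kappa\tau^2)$ for $q\in\mathcal P$. Let $z=(z_1,\dots,z_s,z_0)$ be orthogonal to $e$ and put $\mu=\max_{q\in\mathcal P}\la z,q-x\ra$. We claim that
\begin{equation}\label{width}
\mu\ge c\tau|z|
\end{equation}
with a constant $c>0$.

Each $q\in\mathcal P$ is one of $4s$ points of $\mathcal P$ with barycentre $x$: take a pair with parameters $\pm\theta$ for each $i$ and each of $y_i^-,y_i^+$. Hence $|\la z,q-x\ra|\le4s\mu$ on $\mathcal P$. Adding and subtracting these scalar products for the parameters $\theta$ and $-\theta$, we get
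$$\la z_i,y_i^\pm\ra=\la z,x\ra+O(\mu),\qquad\la z_0,\theta\ra=O(\mu).$$
By Lemma~\ref{extend}(ii) for the word $w^i1$, the second relation holds on a cap of radius comparable to $\tau$. So $|z_0|\lesssim\mu/\tau$. The first relation and $\sum\la z_i,a_i\ra/|a_i|^2=0$ give $\la z,x\ra=O(\mu)$, and then $\la z_i,y_i^\pm\ra=O(\mu)$. The vectors $y_i^\pm$ have length at least $1$ and form the angle $\alpha$, so $|z_i|\lesssim\mu/\tau$. This proves \eqref{width}.

Let $\Sigma_t=\{x+z:\ z\perp e,\ |z|=c\tau\}$. By \eqref{width},
\begin{equation}\label{sphere}
d_F(x+z)^2\le W+O(\kappa\tau^2)-2\mu+|z|^2\le W-c^2\tau^2+O(\kappa\tau^2)\quad\text{on }\Sigma_t.
\end{equation}

\emph{Conclusion.} The sum in \eqref{W} runs through all multiples of $\Lambda^{1-t}=O(\tau^2)$ in $[0,1)$. So for all large $t$ we can choose the words $w^i$ in such a way that $W=r^2+c^2\tau^2/2+O(\kappa\tau^2)$. Since $\kappa$ is small, \eqref{line} and \eqref{sphere} give $\ell_t\subset\{d_F>r\}$ and $\Sigma_t\subset\{d_F<r\}$.

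The class of $\Sigma_t$ in $H_{n-2}(\R^n\setminus\ell_t;\Q)$ is nonzero. The line $\ell_t$ has positive distance from the compact set $\{d_F\le r\}$, so for all sufficiently large $t'$ the sphere $\Sigma_{t'}$ lies in a ball disjoint from $\ell_t$. Hence a subsequence of the spheres $\Sigma_t$ is linearly independent in $H_{n-2}(\{d_F<r\};\Q)$.

The set $\{d_F<r\}$ is a union of components of $\R^n\setminus S_r(F)$. If the compact set $S_r(F)$ were a topological manifold, its complement would have finite-dimensional rational homology by Alexander duality. Thus $r\in T_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
If $2k<sl$, then also $2\max\{k,l\}<sl$, because $s\ge3$. So $\Lambda=N^s$ for large $b$, and Lemma~\ref{necks} gives (i). If $2k\ge sl$, then $k>l$ and $\Lambda=16(2b)^{2k}$. The set $C$ in Lemma~\ref{values} has Hausdorff dimension $\log N^s/\log\Lambda$, which tends to $sl/(2k)$ as $b\to\infty$. This gives (ii).
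\end{proof}

\begin{remark}
For $k\ge2$ the examples can be turned into hypersurfaces. For small $\ep>0$, the set $S_\ep(F)$ is a compact $C^k$ hypersurface \cite{Fo}, and its distance function equals $d_F-\ep$ on $\{d_F\ge\ep\}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bounds, including $k(4)\le3$, follow from Proposition~\ref{upper}.

To see that $k(n)\ge n-1$, use Fact~\ref{classical}(ii) to choose $f\in C^{n-2}(S^{n-1})$ whose critical values contain an interval. Let $F$ be the union of $3S^{n-1}$ and the hypersurface $\{(1+\ep f(\theta))\theta:\ \theta\in S^{n-1}\}$. As $n-2\ge2$, the latter is convex for small $\ep>0$. If $\theta$ is a critical point of $f$, the radial segment in the direction $\theta$ between the two components is normal to both. So its ends are the nearest points to its midpoint, and $1-\ep f(\theta)/2\in\cv(d_F)$.

For $n\le10$ we have $(n-1)^2/16\le n-1$, and there is nothing more to prove. For $n\ge11$, choose an integer $s\ge3$ with $|s-(n-1)/4|\le\frac12$ and put $l=n-1-2s$. Then
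$$sl=\frac{(n-1)^2}{8}-2\Big(s-\frac{n-1}4\Big)^2=\Big\lfloor\frac{(n-1)^2}8\Big\rfloor,$$
and $k(n)\ge sl/2\ge\lfloor(n-1)^2/16\rfloor$ by Theorem~\ref{example}(i).
\end{proof}

\begin{corollary}\label{mdim}
Define $k(n,m)$ like $k(n)$, allowing only submanifolds of dimension $m$. If $n\ge14$ and $1\le m\le n/2$, then
$$\tfrac14m(n-m-2)\le k(n,m)\le\tfrac12m(n-m)+n+2.$$
\end{corollary}

\begin{proof}
The upper bound is contained in Proposition~\ref{upper}. For the lower bound, use Theorem~\ref{example}(i) with $l=m$ and $s=\lfloor(n-m-1)/2\rfloor\ge3$. Critical values persist when $\R^{2s+l+1}$ is embedded in $\R^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minthm}]
Finitely many charts of $Y$ turn $\vf$ into majorants of $u$. By Carath\'eodory's theorem, over each critical point there are contacts of majorants $\vf_0,\dots,\vf_j$ from this family, with affinely independent slopes, such that $\sum\lambda_ip_i=0$, $\lambda_i>0$ and $\sum\lambda_i=1$. The cases $j\ge n-2$ give a null set of values by Lemma~\ref{plane}(i).

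For $j\le n-3$, apply Corollary~\ref{kkt} with $r=k$ and $z=(x,v)\in\R^{n+1}$, taking $f_0=v$ and the $j+1$ constraint functions $\vf_i(x,y_i)-v$. Their differentials $(p_i,-1)$ are independent, and the multipliers are the $\lambda_i$. The corresponding values have packing dimension at most
$$\frac{n-j}{k}+\frac{(j+1)l}{2k-2}<\frac{n-j+(j+1)l/2}{k-1}.$$
The last numerator is largest at $j=0$ or $j=n-3$, so it is at most $k-1$. This proves the first assertion.

For the second, let $s=\lfloor n/2\rfloor$ and take the set $F$ constructed above, with $\Lambda=N^s$. Let $Y$ be the disjoint union of $s$ copies of $S^l$, let $\gamma:Y\to F$ be our parametrization, and put $\vf(x,y)=|(x,0)-\gamma(y)|^2$ for $x\in\R^{2s}$. The points found in Lemma~\ref{values} are critical for $u$, and their values fill an interval. If $n$ is odd, add a dummy variable.
\end{proof}

\begin{remark}\label{gap}
The factor two in Theorem~\ref{main} has a single source. In both \eqref{ajl} and the examples, each independent nearest point with $l$ focal directions costs about $l/2$ derivatives. Carath\'eodory's theorem allows $n-l$ such points, while the examples realize about $(n-l)/2$. We do not know whether $k(n)/n^2$ converges.
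\end{remark}

\section{Results in Riemannian manifolds}

In a Riemannian manifold the squared distance between two points need not be smooth. We therefore use the energy of broken geodesics. The additional variables do no harm, since Proposition~\ref{envel} does not depend on the dimension of $Y$.

\begin{lemma}\label{broken}
Let $M$ and $F$ be as in Theorem~\ref{riem}, and let $\Omega\subset M\setminus F$ be a bounded coordinate domain. There is a countable family $\mathcal F$ of $C^k$ majorants of $u=d_F^2$ on $\Omega$, with all contacts regular, such that $\Crit(\mathcal F)$ is the set of critical points of $d_F$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $R=\sup_\Omega d_F$. Choose $N$ so that $R/N$ is less than the infimum of the injectivity radius over the compact set $\{d_F\le R\}$. For $y=(y_0,\dots,y_{N-1})\in F\times M^{N-1}$ and $y_N=x\in\Omega$ put
$$\vf(x,y)=N\sum_{i=1}^N\dist(y_{i-1},y_i)^2.$$
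By the Cauchy--Schwarz inequality, $\vf(x,y)\ge u(x)$. Equality holds exactly when $y_i=\gamma(i/N)$ for a shortest geodesic $\gamma:[0,1]\to M$ from $F$ to $x$. Near such a point $\vf$ is of class $C^k$, and at the point $\partial_x\vf$ is the covector dual to $2\gamma'(1)$. Cover these points by countably many products of charts on which $\vf$ is $C^k$, and let $\mathcal F$ consist of the restrictions of $\vf$. By Subsection~\ref{ssdist}, $\Crit(\mathcal F)$ is as stated. It remains to check that each contact is regular.

Let $w=(w_0,\dots,w_{N-1})$ satisfy $(\partial_y^2\vf)w=0$ and $(\partial_y\partial_x\vf)w=0$. Then $(w,0)$ is annihilated by the matrix of second derivatives of $\vf$ in $(y_0,\dots,y_N)$. This matrix is block tridiagonal. Its subdiagonal blocks are injective, because the gradient of $\dist(y_{i-1},\cdot)^2$ at $y_i$ is $-2\exp_{y_i}^{-1}(y_{i-1})$, which is a local diffeomorphism in $y_{i-1}$. Reading the rows from the last one upwards, we obtain $w_{N-1}=\dots=w_0=0$. Thus $\dim E$ equals the corank. Equivalently, $\partial_y\vf$ is a submersion at the contact.

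So $Z=\{\partial_y\vf=0\}$ is a manifold near the contact, and its tangent space contains $\{0\}\times\ker\partial_y^2\vf$. On $Z$ the points $y_i$ are equally spaced along an unbroken geodesic. Hence $|\partial_x\vf|_x^2=4\vf$ on $Z$, where $|\cdot|_x$ is the dual Riemannian norm. Differentiating along $(0,w)$ with $w\in\ker\partial_y^2\vf$, we get $\la p,(\partial_y\partial_x\vf)w\ra_x=0$. Thus the nonzero slope $p$ is orthogonal to $E$, and so $p\notin E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{riem}]
Cover $M\setminus F$ by countably many bounded coordinate domains. On each of them, apply Lemma~\ref{broken} and Corollary~\ref{numbers} with $m=n$.
\end{proof}

\end{document}
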